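\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ul}{\underline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}

\title{Weighted energies on non-self-adjoint graphs}
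\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplacians on finite metric graphs with arbitrary linear boundary conditions are considered. In [Hussein, \emph{Comm. Partial Differential Equations}, 46(9):1674--1728, 2021] it was shown that such an operator generates a $C_0$-semigroup exactly if the boundary conditions are quasi-sectorial, and that it then also generates an analytic semigroup and a cosine operator function. Here, a short proof of the full theorem is given. Sufficiency follows from one integration by parts in a wave energy with affine weights, and necessity from one family of test functions. Green's functions, Cayley transforms, quadratic forms and perturbation theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}

On a finite metric graph, the heat and the wave equation are determined by the second derivative on the edges together with boundary conditions
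\begin{equation}\label{eq:bc}
A\ul{u}+B\ul{u}'=0, \qquad A,B\in\IC^{d\times d},
\end{equation}
which couple the values $\ul{u}$ and the inward derivatives $\ul{u}'$ at the $d$ endpoints of the edges. The resulting Laplacian $\Delta(A,B)$ is in general not self-adjoint, and its numerical range can be the whole plane even if both equations are well-posed, see \cite{HKS,Hus}. The main result of Hussein's article \cite[Theorem 4.1]{Hus} identifies the generators of $C_0$-semigroups, analytic semigroups and cosine operator functions among these operators: in all three cases they are given by the so-called \emph{quasi-sectorial} boundary conditions. The purpose of this note is an elementary proof of this theorem, restated as Theorem~\ref{thm:main} below.

\subsection{The known proofs}
In \cite{Hus}, sufficiency is obtained by changing the scalar product of $L^2$. The new one is built from cut-off functions and from operators which transport functions between the edges, and it allows one to associate the Laplacian with a closed form of Lions type. Necessity is split into three cases. Boundary conditions of the wrong rank are excluded by a result from \cite{HKS}, irregular ones by an exponential lower bound for the resolvent, and the remaining ones by an asymptotic analysis of the Green's function and the Cayley transform. For two half-lines, the semigroup generators had been determined before by Hussein and Mugnolo \cite{HM}, also by means of the Green's function.

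A second route to sufficiency is the earlier work of Engel and Kramar Fijav\v{z} \cite{EK}, whose determinant condition amounts to quasi-sectoriality for the operators considered here. They pass to a first order system, apply a perturbation theorem for domains of generators based on boundary control systems, and add the lower order boundary terms in a further step. Their result also covers $L^p$-spaces and variable coefficients. For first order hyperbolic systems a related criterion is due to Jacob, Morris and Zwart \cite{JMZ}.

\subsection{Arriving and departing waves}
The proof given here keeps the idea of changing the scalar product, but applies it to the energy space of the wave equation, where scalar weights suffice. Quasi-sectorial boundary conditions express the waves departing from the vertices through the arriving ones and $\ul{u}$. This reflection may amplify, but only by a bounded factor. So one gives arriving waves a large weight and departing waves the weight one, and interpolates linearly along each edge. The vertices then contribute only a term of lower order, and the Lumer--Phillips theorem applies.

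Weights of this kind are a standard device for first order hyperbolic systems, see Coron, d'Andr\'ea-Novel and Bastin \cite{CAB} and the book \cite{BC}, in particular its Appendix~A. The passage from the energy space to the cosine function is the easy half of Kisy\'nski's phase space theorem, cf.\ \cite[Theorem 3.14.11]{ABHN}. Neither idea is new. The observation made here is that together they handle all quasi-sectorial conditions in one step, including lower order terms, unequal lengths and external edges.

\subsection{A single obstruction}
The three cases in which generation fails have a common cause, namely a vector $\xi\neq 0$ with $B\xi=0$ and $A\xi\in\Ran B$. The absence of such vectors is the familiar index one condition for matrix pencils, cf.\ \cite{GM}. Given $\xi$, one can multiply a fixed function in the domain by a rapidly decaying exponential without leaving the domain, and this contradicts the resolvent bound for generators. Exponential test functions are the usual way to show that a condition of Lopatinskii--Shapiro type is necessary, and they also occur in \cite[Subsection 4.4]{Hus}. Here they are inserted into the operator instead of its resolvent, which therefore never has to be computed.

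\subsection{Structure and outline}
Section~\ref{sec:laplace} fixes the notation, and Section~\ref{sec:bc} contains the linear algebra. The theorem is stated and proved in Section~\ref{sec:gen}, using only four textbook facts on semigroups which are listed there. The further results of \cite{Hus}, such as those on similarity to self-adjoint operators on star graphs, are neither used nor discussed.

\section{Laplacians on finite metric graphs}\label{sec:laplace}

\subsection{Function spaces and traces}
The notation follows \cite{Hus}. A finite metric graph $\cG$ has finitely many internal edges $I_j=[0,a_j]$, $j\in\cI$, with $a_j>0$, and finitely many external edges $I_j=[0,\infty)$, $j\in\cE$. One sets $d=|\cE|+2|\cI|\geq 1$ and $\cK=\IC^d$, with Euclidean norm $|\cdot|$. The spaces $L^2(\cG)$, $H^1(\cG)$ and $H^2(\cG)$ are the orthogonal sums of the corresponding spaces over the edges, derivatives are taken edgewise, and $\int_\cG$ is the sum of the integrals over the edges. For $u\in H^1(\cG)$ and $u\in H^2(\cG)$, respectively, let
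\[
\ul{u}=\begin{bmatrix}\{u_j(0)\}_{j\in\cE}\\ \{u_j(0)\}_{j\in\cI}\\ \{u_j(a_j)\}_{j\in\cI}\end{bmatrix}\in\cK
\qquad\text{and}\qquad
\ul{u}'=\begin{bmatrix}\{u_j'(0)\}_{j\in\cE}\\ \{u_j'(0)\}_{j\in\cI}\\ \{-u_j'(a_j)\}_{j\in\cI}\end{bmatrix}\in\cK .
\]
By the one-dimensional Sobolev embedding there is a $c>0$ with
\begin{equation}\label{eq:trace}
|\ul{u}|\leq c\norm{u}_{H^1}\quad\text{for all } u\in H^1(\cG).
\end{equation}

\subsection{Laplacians and boundary conditions}
For arbitrary $A,B\in\IC^{d\times d}$, with no assumption on the rank, one defines in $L^2(\cG)$
\[
\Delta(A,B)u=u'',\qquad \Dom(\Delta(A,B))=\{u\in H^2(\cG)\colon A\ul{u}+B\ul{u}'=0\}.
\]
Two elementary facts on the equation without boundary conditions will be used. Let $\kappa>0$. First, the space
\[
\cN_\kappa=\{u\in H^2(\cG)\colon u''=\kappa^2u\}
\]
has dimension $d$, since each internal edge contributes $e^{\pm\kappa x}$ and each external edge $e^{-\kappa x}$. Second, for every $h\in L^2(\cG)$ the equation $\kappa^2u-u''=h$ has a solution in $H^2(\cG)$, for instance $u_j(x)=\frac{1}{2\kappa}\int_{I_j}e^{-\kappa|x-y|}h_j(y)\,dy$.

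\section{Boundary conditions and reflections}\label{sec:bc}

\subsection{Quasi-sectorial boundary conditions}
Boundary conditions are called regular if $\det(A+\lambda B)$ does not vanish identically, which forces $(A\;B)$ to have rank $d$. Regular pairs have a quasi-Weierstrass normal form
\begin{equation}\label{eq:qw}
A=F\begin{bmatrix}L&0\\0&\one\end{bmatrix}G,\qquad
B=F\begin{bmatrix}\one&0\\0&N_B\end{bmatrix}G
\end{equation}
with $F,G$ invertible, $L\in\IC^{m\times m}$ for some $0\leq m\leq d$, and $N_B$ nilpotent, see \cite{BIT}. In \cite[Definition 3.5]{Hus}, quasi-sectorial means regular with $N_B=0$. A factorization \eqref{eq:qw} with $N_B=0$ gives $\det(A+\lambda B)=\det(FG)\det(L+\lambda)$, so regularity is automatic, and the definition can be put as follows.

\begin{definition}[Quasi-sectorial boundary conditions]
The boundary conditions defined by $A,B$ are \emph{quasi-sectorial} if there is a factorization \eqref{eq:qw} with $N_B=0$.
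\end{definition}

The existence theorem from \cite{BIT} is not needed below. It is replaced by the following lemma on the subspaces
\[
Y=\{\xi\in\cK\colon A\xi\in\Ran B\}\qquad\text{and}\qquad Z=\Ker B .
\]

\begin{lemma}[A criterion for quasi-sectoriality]\label{lem:algebra}
If $Y\cap Z=\{0\}$, then $A,B$ define quasi-sectorial boundary conditions.
\end{lemma}

\begin{proof}
The space $Y$ is the kernel of a linear map from $\cK$ to $\cK/\Ran B$, and the latter has dimension $\dim Z$. Hence $\dim Y\geq d-\dim Z$, and so $\cK=Y\oplus Z$. In particular $AY\subset\Ran B=BY$, and there is a linear map $L\colon Y\to Y$ with $Ay=BLy$ for $y\in Y$. Set
\[
F_0(y+z)=By+Az,\qquad y\in Y,\ z\in Z.
\]
If $By+Az=0$, then $z\in Y\cap Z$, so $z=0$, and then $y\in Y\cap Z$, so $y=0$. Thus $F_0$ is invertible. Moreover, $A(y+z)=F_0(Ly+z)$ and $B(y+z)=F_0y$. In a basis adapted to $Y\oplus Z$ this is \eqref{eq:qw} with $N_B=0$.
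\end{proof}

\subsection{The reflection law}
For quasi-sectorial boundary conditions one fixes a factorization \eqref{eq:qw} with $N_B=0$ and sets
\begin{equation}\label{eq:P}
P=G^{-1}\begin{bmatrix}0&0\\0&\one\end{bmatrix}G,\qquad
\Lambda=G^{-1}\begin{bmatrix}L&0\\0&0\end{bmatrix}G,\qquad
V=\{v\in H^1(\cG)\colon P\ul{v}=0\}.
\end{equation}
Here $P$ is a projection, in general not an orthogonal one, and $V$ is closed in $H^1(\cG)$ by \eqref{eq:trace}.

\begin{lemma}[Departing waves are bounded by arriving ones]\label{lem:reflect}
Let $A,B$ be quasi-sectorial. Then $\Dom(\Delta(A,B))\subset V$, and there is a $\beta\geq1$ such that
\[
|\ul{v}-\ul{u}'|^2\leq\beta\,|\ul{v}+\ul{u}'|^2+\beta\,|\ul{u}|^2
\qquad\text{for all } u\in\Dom(\Delta(A,B)),\ v\in V.
\]
\end{lemma}

\begin{proof}
One has $A=FG(\Lambda+P)$, $B=FG(\one-P)$ and $P\Lambda=0$. So \eqref{eq:bc} is equivalent to
\[
P\ul{u}=0\qquad\text{and}\qquad(\one-P)\ul{u}'+\Lambda\ul{u}=0 .
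\]
The first equation says that $u\in V$. The second one and $P\ul{v}=0$ give $\ul{v}=(\one-P)(\ul{v}+\ul{u}')+\Lambda\ul{u}$, and hence
\[
\ul{v}-\ul{u}'=2\ul{v}-(\ul{v}+\ul{u}')=(\one-2P)(\ul{v}+\ul{u}')+2\Lambda\ul{u}.
\]
By the Cauchy--Schwarz inequality one can take $\beta=\norm{\one-2P}^2+4\norm{\Lambda}^2$, which is at least one because $(\one-2P)^2=\one$.
\end{proof}

\begin{example}[$\mathcal{PT}$-symmetric point interaction]
The model case in \cite{HKS,Hus} has $d=2$ and
\[
A=\begin{bmatrix}1&-e^{i\tau}\\0&0\end{bmatrix},\qquad
B=\begin{bmatrix}0&0\\1&e^{-i\tau}\end{bmatrix},\qquad\tau\in[0,\pi/2].
\]
The lines $Y$ and $Z$ are spanned by $(e^{i\tau},1)^T$ and $(-e^{-i\tau},1)^T$, and they coincide only for $\tau=\pi/2$. For $\tau<\pi/2$ one finds
\[
\Lambda=0,\qquad
\one-2P=\frac{1}{\cos\tau}\begin{bmatrix}i\sin\tau&1\\1&-i\sin\tau\end{bmatrix},\qquad
\beta=\frac{1+\sin\tau}{1-\sin\tau}.
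\]
So the reflection conserves energy in the self-adjoint case $\tau=0$, and its amplification becomes infinite as $\tau\to\pi/2$.
\end{example}

\section{Semigroup generation}\label{sec:gen}

\begin{theorem}[Characterization of generators, cf.\ Theorem 4.1 in \cite{Hus}]\label{thm:main}
Let $\cG$ be a finite metric graph and $A,B\in\IC^{d\times d}$. Then the following statements are equivalent:
\begin{enumerate}[(a)]
\item $A,B$ define quasi-sectorial boundary conditions;
\item $\Delta(A,B)$ generates a $C_0$-cosine operator function in $L^2(\cG)$;
\item $\Delta(A,B)$ generates an analytic $C_0$-semigroup of angle $\pi/2$ in $L^2(\cG)$;
\item $\Delta(A,B)$ generates a $C_0$-semigroup in $L^2(\cG)$;
\item $Y\cap Z=\{0\}$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection~\ref{subsec:proof}, after one lemma for each direction. It uses the following facts on a linear operator $T$ in a Hilbert space.
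\begin{enumerate}[(F1)]
\item If $\Re\langle Tx,x\rangle\leq\omega\norm{x}^2$ on $\Dom(T)$ and $\kappa-T$ is surjective for some $\kappa>\omega$, then $T$ is densely defined and generates a $C_0$-semigroup with $\norm{e^{tT}}\leq e^{\omega t}$. This is the Lumer--Phillips theorem \cite[Corollary II.3.20]{EN}.
\item If $T$ generates a $C_0$-semigroup, then $\norm{e^{tT}}\leq Me^{\mu t}$ for some $M,\mu$. For $\lambda>\mu$ one then has $(\lambda-T)^{-1}x=\int_0^\infty e^{-\lambda t}e^{tT}x\,dt$, and so $\norm{(\lambda-T)^{-1}}\leq M/(\lambda-\mu)$, see \cite[Proposition I.5.5 and Theorem II.1.10]{EN}.
\item Let $C(t)$, $t\geq0$, be a strongly continuous and exponentially bounded family of operators. If for all large $\kappa$ one has $\kappa^2\in\rho(T)$ and $\int_0^\infty e^{-\kappa t}C(t)x\,dt=\kappa(\kappa^2-T)^{-1}x$ for all $x$, then $C$ is a $C_0$-cosine operator function with generator $T$, see \cite[Proposition 3.14.4]{ABHN}.
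\item The generator of a $C_0$-cosine operator function generates an analytic $C_0$-semigroup of angle $\pi/2$, see \cite[Theorem 3.14.17]{ABHN}.
\end{enumerate}
From now on $\Delta$ stands for $\Delta(A,B)$.

\subsection{A weighted energy for quasi-sectorial boundary conditions}
With $V$ from \eqref{eq:P}, the wave equation corresponds to the operator
\[
\cW(u,v)=(v,u''),\qquad\Dom(\cW)=\Dom(\Delta)\times V,\qquad\text{in }\ \cH=V\times L^2(\cG).
\]
Since $\Dom(\Delta)\subset V$, one has for $(f,g)\in\cH$ that $(u,v)\in\Dom(\cW)$ solves $(\kappa-\cW)(u,v)=(f,g)$ if and only if
\begin{equation}\label{eq:resolvent}
u\in\Dom(\Delta),\qquad(\kappa^2-\Delta)u=g+\kappa f,\qquad v=\kappa u-f.
\end{equation}

\begin{lemma}[Well-posedness in the energy space]\label{lem:wave}
If $A,B$ are quasi-sectorial, then $\cW$ generates a $C_0$-semigroup in $\cH$, and $\kappa^2-\Delta$ is bijective for all large $\kappa$.
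\end{lemma}

\begin{proof}
\emph{The norm.} With $\beta$ from Lemma~\ref{lem:reflect}, define edgewise
\[
w_-(x)=\begin{cases}1+(\beta-1)x/a_j,& x\in I_j,\ j\in\cI,\\ 1,& x\in I_j,\ j\in\cE,\end{cases}
\qquad\text{and}\qquad w_+=\beta+1-w_- .
\]
Then $1\leq w_\pm\leq\beta$, and $0\leq w_-'=-w_+'\leq\gamma$ for a constant $\gamma$. For $U=(u,v)\in\cH$ put $r_\pm=v\pm u'$ and
\[
\norm{U}_w^2=\int_\cG|u|^2+w_+|r_+|^2+w_-|r_-|^2 .
\]
This norm comes from a scalar product $\langle\cdot,\cdot\rangle_w$. It is equivalent to the norm of $\cH$, because $|r_+|^2+|r_-|^2=2|u'|^2+2|v|^2$ gives
\begin{equation}\label{eq:equiv}
\norm{u}_{H^1}^2+\norm{v}^2\leq\norm{U}_w^2\leq2\beta\big(\norm{u}_{H^1}^2+\norm{v}^2\big).
\end{equation}

\emph{Dissipativity.} Let $U\in\Dom(\cW)$, so that $r_\pm\in H^1(\cG)$. Passing from $U$ to $\cW U$ replaces $u$ by $v$, and $r_\pm$ by $u''\pm v'=\pm r_\pm'$. Therefore
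\[
2\Re\langle\cW U,U\rangle_w=2\Re\int_\cG v\overline{u}+\int_\cG w_+\big(|r_+|^2\big)'-w_-\big(|r_-|^2\big)' .
\]
Now one integrates by parts. At $x=0$ one has $(w_+,w_-)=(\beta,1)$, and the boundary term is $|v-u'|^2-\beta|v+u'|^2$. At $x=a_j$ one has $(w_+,w_-)=(1,\beta)$, and it is $|v+u'|^2-\beta|v-u'|^2$. There is no contribution from infinity. Taking into account the sign in the definition of $\ul{u}'$, this gives
\[
2\Re\langle\cW U,U\rangle_w=2\Re\int_\cG v\overline{u}+\int_\cG w_-'\big(|r_+|^2+|r_-|^2\big)+\Big(|\ul{v}-\ul{u}'|^2-\beta|\ul{v}+\ul{u}'|^2\Big).
\]
By Lemma~\ref{lem:reflect} the last bracket is at most $\beta|\ul{u}|^2$. With \eqref{eq:trace} and \eqref{eq:equiv} it follows that
\begin{equation}\label{eq:diss}
\Re\langle\cW U,U\rangle_w\leq\omega\norm{U}_w^2,\qquad\omega=\tfrac12(1+\gamma+\beta c^2).
\end{equation}

\emph{The range condition.} Let $\kappa>\omega$. By \eqref{eq:diff-free} below it suffices to count dimensions. Indeed, $\kappa-\cW$ is injective by \eqref{eq:diss}, and hence so is $\kappa^2-\Delta$ by \eqref{eq:resolvent} with $f=g=0$. This means that
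\begin{equation}\label{eq:diff-free}
\Gamma u=A\ul{u}+B\ul{u}'\quad\text{is injective on }\cN_\kappa .
\end{equation}
As $\dim\cN_\kappa=d$, it follows that $\Gamma\cN_\kappa=\cK$. Given $h\in L^2(\cG)$, choose $u_0\in H^2(\cG)$ with $\kappa^2u_0-u_0''=h$, and then $u_1\in\cN_\kappa$ with $\Gamma u_1=\Gamma u_0$. Then $u_0-u_1\in\Dom(\Delta)$ and $(\kappa^2-\Delta)(u_0-u_1)=h$. So $\kappa^2-\Delta$ is bijective, and $\kappa-\cW$ is surjective by \eqref{eq:resolvent}. Now (F1) applies in $(\cH,\langle\cdot,\cdot\rangle_w)$.
\end{proof}

\subsection{Test functions for all other boundary conditions}

\begin{lemma}[Failure of the resolvent estimate]\label{lem:test}
If $Y\cap Z\neq\{0\}$, then there is a $C>0$ such that for every large $\kappa$ there is a $\psi_\kappa\in\Dom(\Delta)\setminus\{0\}$ with
\[
\norm{(\kappa^2-\Delta)\psi_\kappa}\leq C\kappa\norm{\psi_\kappa}.
\]
\end{lemma}

\begin{proof}
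By assumption there are $\xi\neq0$ and $\eta$ in $\cK$ with $B\xi=0$ and $A\xi+B\eta=0$. Fix an edgewise smooth, compactly supported function $\varphi$ with $\ul{\varphi}=\xi$ and $\ul{\varphi}'=\eta$ which vanishes near the midpoints of the internal edges. Let $s(x)$ be the distance from $x$ to the nearest endpoint of its edge, and set
\[
\psi_\kappa=e^{-\kappa s}\varphi .
\]
Near the support of $\varphi$ the function $s$ is locally affine with slope $\pm1$. Hence $\psi_\kappa\in H^2(\cG)$, and
\[
\ul{\psi_\kappa}=\xi,\qquad\ul{\psi_\kappa}'=\eta-\kappa\xi,\qquad
\kappa^2\psi_\kappa-\psi_\kappa''=e^{-\kappa s}(2\kappa s'\varphi'-\varphi'').
\]
Since $A\xi+B(\eta-\kappa\xi)=0$, one has $\psi_\kappa\in\Dom(\Delta)$. From $\norm{e^{-\kappa s}}^2\leq d/(2\kappa)$ one obtains $\norm{(\kappa^2-\Delta)\psi_\kappa}=O(\kappa^{1/2})$ as $\kappa\to\infty$. On the other hand, $2\kappa e^{-2\kappa s}$ is an approximate identity at each of the $d$ endpoints, so $2\kappa\norm{\psi_\kappa}^2\to|\xi|^2>0$. The claim follows.
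\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
Assume (a). By Lemma~\ref{lem:wave} one can define $C(t)g$, for $g\in L^2(\cG)$ and $t\geq0$, as the second component of $e^{t\cW}(0,g)$. This family is strongly continuous and exponentially bounded. For large $\kappa$, by (F2) the Laplace transform of $C(\cdot)g$ is the second component of $(\kappa-\cW)^{-1}(0,g)$, and so by \eqref{eq:resolvent}
\[
\int_0^\infty e^{-\kappa t}C(t)g\,dt=\kappa(\kappa^2-\Delta)^{-1}g .
\]
In particular $(\kappa^2-\Delta)^{-1}$ is bounded, and (F3) gives (b).

By (F4), (b) implies (c), which trivially implies (d). If (d) holds, then by (F2)
\[
(\kappa^2-\mu)\norm{\psi}\leq M\norm{(\kappa^2-\Delta)\psi}\qquad\text{for all }\psi\in\Dom(\Delta)\text{ and }\kappa^2>\mu .
\]
If (e) failed, Lemma~\ref{lem:test} would give $\kappa^2-\mu\leq MC\kappa$ for all large $\kappa$, which is impossible. So (d) implies (e). Finally, (e) implies (a) by Lemma~\ref{lem:algebra}. \qed

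\begin{remarks}
\begin{enumerate}[(a)]
\item The proof in \cite{Hus} also covers the realizations $\Delta(\cM)$ defined by $(\ul{u},\ul{u}')\in\cM$ for an arbitrary subspace $\cM\subset\cK^2$. If $\dim\cM\geq d$, then $\cM=\Ker(A\;B)$ for some $A,B\in\IC^{d\times d}$, and Theorem~\ref{thm:main} applies. If $\dim\cM<d$, then $\Dom(\Delta(\cM))$ has codimension larger than $d$ in $H^2(\cG)$. So for every $\kappa>0$ there is a $u\in H^2(\cG)$ outside $\Dom(\Delta(\cM))+\cN_\kappa$, and $\kappa^2u-u''$ is not in the range of $\kappa^2-\Delta(\cM)$. By (F2), such a realization is never a generator.
\item The normal form \eqref{eq:qw} is not unique, but the condition $N_B=0$ does not depend on its choice. If $N_B\neq0$ in some normal form, there is a $\zeta\neq0$ in $\Ker N_B\cap\Ran N_B$. Then $G^{-1}(0,\zeta)^T\in Y\cap Z$, so (e) fails, and with it (a).
\end{enumerate}
\end{remarks}

\end{document}
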